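\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\gs}{g_{\mathrm{sph}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}
\title[Type-II singularities in Ricci flow on $\RR^N$]{A short proof of Wu's theorem on Type-II singularities in Ricci flow on $\RR^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\ge3$ and $\lambda\ge1$, H.~Wu found an open set of complete rotationally symmetric metrics on $\RR^N$ whose Ricci flows end in a global singularity with curvature of order $(T-t)^{-(\lambda+1)}$, a Bryant soliton at the origin and a shrinking cylinder at infinity. We give a short proof of this theorem. We take as the unknown the size of the Bryant soliton that has the same slope as the metric at a given radius. One explicit pair of barriers then works on the whole manifold, with no matching or patching. The argument also gives the exact leading coefficient of the curvature, and blow-up rates faster than any power.
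\end{abstract}

\maketitle

\section{Introduction}

A complete solution of Ricci flow $\p_tg=-2\Ric(g)$ may cease to exist at a finite time $T$. The singularity is of \emph{Type-I} if $(T-t)\sup|\Rm(\cdot,t)|$ stays bounded, and of \emph{Type-II} otherwise. In the second case scaling does not dictate the growth of the curvature, and one asks which rates occur.

On $\RR^2$, Daskalopoulos and Hamilton \cite{DH04} found the rate $(T-t)^{-2}$. On $S^N$ with $N\ge3$, Gu and Zhu \cite{GZ08} showed that Type-II singularities exist, and Angenent, Isenberg and Knopf \cite{AIK11,AIK15} obtained the rates $(T-t)^{-2+2/k}$ for integers $k\ge3$. Wu \cite{Wu14} realized every rate $(T-t)^{-(\lambda+1)}$, $\lambda\ge1$, on $\RR^N$. Di Giovanni \cite{DG21} later proved that a large class of rotationally symmetric, asymptotically cylindrical flows form a Type-II singularity modeled on the Bryant soliton, without determining the rate.

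We give a new proof of Wu's theorem. Write a rotationally symmetric metric as $ds^2+\psi^2\gs$, where $s$ is the distance to the origin $O$. Let $\mathfrak B$ be the profile function of the Bryant soliton $\mathfrak B(r)^{-1}dr^2+r^2\gs$, normalized by $r^2\mathfrak B(r)\to1$ as $r\to\infty$. As in \cite{Wu14}, set
\[
u=\frac{\psi}{\sqrt{2(N-2)(T-t)}},\qquad r=\frac{u}{(T-t)^{\lambda/2}},\qquad \sigma=\frac{s}{\sqrt{T-t}}.
\]

\begin{thm}\label{thm1}
Let $N\ge3$, $\lambda\ge1$ and $A_1^->A_1^+>0$, and fix $A\in(A_1^+,A_1^-)$. For every small $T>0$ there is a nonempty set $\cG_N$ of complete rotationally symmetric metrics on $\RR^N$, open in the $C^2$ topology, with the following properties. Each $g_0\in\cG_N$ has a unique Ricci flow $g(t)$, whose maximal interval of existence is $[0,T)$. The singularity is global: the curvature blows up at every point and the volume of every compact set tends to zero. Moreover:
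\begin{enumerate}
\item With $C^\pm=c_N(A_1^\pm)^2$, where $c_N>0$ depends only on $N$,
\[
\frac{C^+}{(T-t)^{\lambda+1}}\le|\Rm(O,t)|\le\sup_{\RR^N}|\Rm(\cdot,t)|\le\frac{C^-}{(T-t)^{\lambda+1}}\qquad(0\le t<T).
\]
For $t$ near $T$ the supremum is attained at $O$, and $(T-t)^{\lambda+1}|\Rm(O,t)|\to c_NA^2$.
\item As $t\nearrow T$, the metrics $(T-t)^{-(\lambda+1)}g(t)$ converge smoothly and uniformly on bounded balls about $O$ to the Bryant soliton $2(N-2)\left[\mathfrak B(Ar)^{-1}dr^2+r^2\gs\right]$.
\item We have $(T-t)^{-1}g(t)=d\sigma^2+2(N-2)u^2\gs$, where $u\nearrow1$ at spatial infinity and $0<u_\sigma\le C\sqrt{T-t}\,(1-u^2)/u$. Thus this metric converges to the shrinking cylinder soliton as $u\nearrow1$, uniformly in $t$.
\item For some $\alpha=\alpha(\lambda)>0$, at all points and times,
\[
\psi_s^2=\mathfrak B\left(\frac{Ar}{(1+\varepsilon)(1-u^2)^{(\lambda+1)/2}}\right),\qquad|\varepsilon|\le\left[(T-t)(1-u^2)\right]^\alpha.
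\]
In particular the solution is asymptotic to the formal solution of \cite[Section 3]{Wu14}. That is, $\psi_s^2\sim\mathfrak B(Ar)$ when $t\nearrow T$ and $u\to0$, while
\[
\psi_s^2\sim A^{-2}(T-t)^\lambda u^{-2}(1-u^2)^{\lambda+1}
\]
when $t\nearrow T$ and $r\to\infty$, and also when $u\nearrow1$.
\end{enumerate}
\end{thm}

\begin{remark}
Three points of the statement in \cite{Wu14} need to be made precise. Uniqueness holds among complete solutions with bounded curvature on compact time intervals. The topology is the strong (Whitney) $C^2$ topology on rotationally symmetric metrics. This is also what \cite{Wu14} requires: the metrics there lie between two positive barriers for $\psi_s^2$, whereas every uniform $C^2$ neighborhood contains metrics with $\psi_s=0$ near infinity. Finally, the maximum of $|\Rm|$ cannot be at $O$ from the initial time on throughout a $C^2$-open set, since a $C^2$-small perturbation moves it.
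\end{remark}

The proof in \cite{Wu14} expands $\psi_s^2$ separately in an interior and an exterior region. It solves an inhomogeneous ODE for a correction term in each region, orders the resulting sub- and supersolutions, and patches them across the overlap. Two regions are also used in the related constructions of Carson \cite{Car18} for Ricci flow, Isenberg and Wu \cite{IW} for mean curvature flow, and Choi, Daskalopoulos and King \cite{CDK18} for Yamabe flow.

We change the unknown instead. Put $x=\psi^2/(2(N-2))$ and define $h$ by $\psi_s^2=\mathfrak B(\sqrt x/h)$. The Bryant solitons become the constant solutions of the equation for $h$, and this equation is a perturbation of $h_t=h_x$. So a single function $\Phi(y)$ of $y=T-t-x$ approximates $h$ everywhere, and
\[
h^\pm=\Phi(y)\left[1\pm y^\alpha\left(1-x^{1/4}\right)\right]
\]
are barriers from the origin to infinity. Their ratio tends to one as $t\nearrow T$, which identifies the limiting soliton. The cusp of $x^{1/4}$ disposes of the singular boundary $x=0$ in the comparison principle. The price is one elementary lemma on the soliton ODE, Lemma \ref{ode}.

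The strategy of trapping the flow between barriers, and the two leading terms in part (4), are Wu's. The use of $\psi$ as a coordinate comes from \cite{ACK12,AIK11}. Transport along the lines $x+t=\text{const}$ is the approximation that Carson \cite{Car18} uses away from the tip, and \cite{CDK18} shows for Yamabe flow that the tail of the initial metric fixes the exact rate. The pinching estimate in Lemma \ref{basic} is a variant of estimates in \cite{AK04,DG21}. Letting the parameter of a steady state vary is the classical variation of constants. We use no lemma of \cite{Wu14}. Our inputs are the general theory recalled in Section \ref{prelim} and the existence and leading asymptotics of the Bryant soliton.

Theorem \ref{thm1} is the case $\Phi(y)=A^{-1}y^{(\lambda+1)/2}$. The proof needs only that, on some interval $(0,y_0]$ and for some $\alpha\in(0,\frac12)$,
\begin{equation}\label{Phi}
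\Phi\text{ is smooth, positive and convex},\qquad\Phi(0+)=0,\qquad\Phi\Phi''=O(y^\alpha).
\end{equation}
It therefore gives more.

\begin{thm}\label{thm2}
Let $N\ge3$ and let $\Phi$ satisfy \eqref{Phi}. For every small $T>0$ there is a nonempty open set of complete rotationally symmetric metrics on $\RR^N$ whose Ricci flows form a global singularity at time $T$, with
\[
\sup_{\RR^N}|\Rm(\cdot,t)|\sim c_N\,\Phi(T-t)^{-2}\qquad(t\nearrow T)
\]
and with a Bryant soliton as the blow-up limit at $O$. In particular the curvature can grow faster than any prescribed continuous function of $T-t\in(0,1]$.
\end{thm}

Section \ref{prelim} collects the basic equations. Section \ref{formal} introduces $h$ and the formal solution, and Section \ref{barriers} verifies the barriers. Section \ref{existence} contains the comparison principle and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is deduced in Section \ref{other}.

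\section{Preliminaries}\label{prelim}

Let $n=N-1$ and $m=N-2\ge1$. For a smooth rotationally symmetric metric $ds^2+\psi^2\gs$ put $v=\psi_s$ and $z=v^2$. The eigenvalues of the curvature operator are the radial and tangential sectional curvatures $K$ and $L$:
\begin{equation}\label{KL}
K=-\frac{\psi_{ss}}{\psi},\qquad L=\frac{1-z}{\psi^2},\qquad L_s=\frac{2v}{\psi}(K-L).
\end{equation}
They are smooth on $\RR^N$ and agree at $O$. As in \cite{Wu14}, $|\Rm|^2=2nK^2+nmL^2$.

We use three standard facts about complete Ricci flows. Write $\Box=\p_t-\Delta$.
\begin{enumerate}
\item[(F1)] A complete metric of bounded curvature has a unique maximal Ricci flow $g(t)$, $0\le t<T_0$, that is complete and has bounded curvature on compact time intervals. If $T_0<\infty$, the curvature is unbounded on $[0,T_0)$ \cite{Shi89a,CZ06}. By uniqueness, symmetries persist.
\item[(F2)] If $|\Rm|\le M$ on $[t-M^{-1},t]$, then $|\nabla^j\Rm|\le C(N,j)M^{1+j/2}$ at time $t$ \cite{Shi89a}.
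\item[(F3)] Such a flow preserves positivity of the curvature operator \cite{H86,Shi89b}. If $U$ is smooth and bounded on $[0,t_1]$, where $t_1<T_0$, with $U\le0$ at $t=0$ and $\Box U\le CU$ wherever $U>0$, then $U\le0$ \cite[Chapter 12]{Chow08}.
\end{enumerate}

Under Ricci flow $\psi_t=-\psi(K+mL)$ and $[\p_t,\p_s]=nK\p_s$. Hence $\Box\psi^2=-2m-4z$ and $\Box v=(2K+mL)v$. These give the equation for $L$ below. The one for $K$ then follows from $\Box R=2|\Ric|^2$ and $R=n(2K+mL)$:
\begin{equation}\label{evKL}
\begin{aligned}
\Box L&=4z\psi^{-2}(K-L)+2K^2+2mL^2,\\
\Box K&=2mz\psi^{-2}(L-K)+2K^2+2mKL.
\end{aligned}
\end{equation}

\begin{lemma}\label{basic}
Let $\Lambda>1$, and let $g_0$ be complete and rotationally symmetric with $0<K<\Lambda L$ and $\sup\psi^2=2mT$. Then $g_0$ has bounded curvature and $T_0\le T$. At each time $t<T_0$ we have $0<K\le\Lambda L$, and as $s$ runs from $0$ to $\infty$, the function $v$ decreases strictly from $1$ to $0$ while $\psi^2$ increases to $2m(T-t)$.
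\end{lemma}

\begin{proof}
If $K>0$, then $\psi$ is positive and strictly concave on $(0,\infty)$, so $v$ is strictly decreasing and $0<v<1$. As $L\le\psi^{-2}$, the curvature of $g_0$ is bounded. By (F3), $K$ and $L$ stay positive. For $U=K-\Lambda L$, \eqref{evKL} gives
\[
\Box U=-(2m+4\Lambda)z\psi^{-2}(K-L)-2(\Lambda-1)K^2+2mLU.
\]
Where $U>0$ we have $K>L$, so $\Box U\le2mLU$ there. Thus $U\le0$ by (F3).

Since $\psi_t\le0$, the function $\psi$ stays bounded, so $v\to0$ as $s\to\infty$. For $t>0$ also $K\to0$, because $\int_0^\infty\psi K\,ds=1$ and $K_s$ is bounded by (F2). Therefore $\p_t\psi^2=-2\psi^2K-2m(1-z)$ tends to $-2m$ at spatial infinity. By dominated convergence $\psi^2\to2m(T-t)$, and this forces $T_0\le T$.
\end{proof}

For such a flow we use the coordinates $(x,t)$, where
\[
x=\frac{\psi^2}{2m},\qquad y=T-t-x.
\]
The time slices correspond to $x\ge0$, $y>0$, and spatial infinity to $y=0$. Smooth radial functions are smooth in $(x,t)$ up to $x=0$. From now on $\p_t$ is taken at fixed $x$. The chain rule turns $\Box v=(2K+mL)v$ into
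\begin{equation}\label{veq}
v_t=\frac{2x}{m}\,v^2v_{xx}+v_x+\frac{(1-v^2)v}{2x},
\end{equation}
which is the equation for $z$ used in \cite{AIK11,Wu14}. The curvatures are $K=-z_x/(2m)$ and $L=(1-z)/(2mx)$.

\section{The formal solution}\label{formal}

\subsection{The Bryant soliton}
Write $\mathfrak B(r)=B(r^2)$. We quote the following from \cite{Bry} and \cite[Lemma 18]{ACK12}. The function $B$ is smooth and positive on $[0,\infty)$, with
\[
B(0)=1,\qquad B'<0,\qquad\xi B(\xi)\to1\quad\text{as }\xi\to\infty,
\]
and $V=\sqrt B$ is a time-independent solution of \eqref{veq}. Define smooth functions of $\xi\in[0,\infty)$ by
\[
\ell=\frac{1-B}{2m\xi},\qquad\rho=-\frac{B(1-B)}{\xi B'},\qquad E=3+\frac{2\xi V''}{V'},\qquad\Gamma=1+\frac{2B}{m}(E-2).
\]
Here $\ell>0$, $\rho>0$ and $\rho(0)=1$. Dividing the equation for $V$ by $V'$ gives
\begin{equation}\label{rhoE}
\rho=1+\frac Bm(E-3),\qquad\text{so that}\qquad\Gamma=2\rho-1+\frac{2B}{m}.
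\end{equation}
Let a dot denote $\xi\,d/d\xi$. Then $\dot B=-B(1-B)/\rho$. Logarithmic differentiation of $\rho=-V(1-B)/(2\xi V')$, followed by \eqref{rhoE}, gives
\begin{equation}\label{riccati}
2\dot\rho=3B-1+\rho(1-E)=3B-1-2\rho+\frac{m\rho(1-\rho)}{B}.
\end{equation}

\begin{lemma}\label{ode}
There are constants $C,c_0>0$, depending only on $N$, such that on $[0,\infty)$
\[
\text{\rm(a) }\ \rho\ge\tfrac13(1+2B)\ \text{ and }\ \ell'<0,\qquad\text{\rm(b) }\ |E|\le CB,\qquad\text{\rm(c) }\ \Gamma\ge c_0.
\]
\end{lemma}

\begin{proof}
(a) The function $\kappa=(1-\rho)/(1-B)$ is smooth on $[0,\infty)$, and by \eqref{riccati}
\[
2\dot\kappa=3-\kappa\left(2+\frac{2B}{\rho}+\frac{m\rho}{B}\right).
\]
The bracket is at least $2+2\sqrt2>\frac92$. Since $\dot\kappa(0)=0$, we have $\kappa(0)<\frac23$. Also $\dot\kappa<0$ wherever $\kappa=\frac23$. So $\kappa<\frac23$ throughout, which gives the first claim. Next, $\dot\ell/\ell=(B-\rho)/\rho\le-(1-B)/(3\rho)$. Dividing by $\xi$ gives $\ell'\le-2m\ell^2/(3\rho)<0$, and this extends to $\xi=0$ by continuity.

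(b) Put $J=E/B$, so that $\rho=1-3B/m+B^2J/m$. By (a), $|\dot B|\le3B$. The first equality in \eqref{riccati}, divided by $B$, now reads
\[
\frac{2B}{m}\dot J=-\rho J+O(1+B|J|).
\]
Since $\rho\ge\frac13$ and $B\to0$, we have $J\dot J<0$ wherever both $\xi$ and $|J|$ are large. Hence $J$ is bounded.

(c) We have $\Gamma(0)>0$, and $\Gamma\to1$ at infinity by (b). So it suffices to show that $\dot\Gamma>0$ at any zero of $\Gamma$. Put $\zeta=B/m\le B$. At a zero $\rho=\frac12-\zeta$, and then (a) forces $\zeta\le\frac1{10}$ and $\rho\ge\frac25$. Therefore
\[
\dot\Gamma=(3B-2+2\zeta)+\frac{\frac14-\zeta^2}{\zeta}-\frac{2\zeta(1-B)}{\rho}\ge(5\zeta-2)+\frac{12}{5}-5\zeta>0.\qedhere
\]
\end{proof}

\subsection{The scale function}
For a flow as in Lemma \ref{basic}, define $h(x,t)>0$ by $h^2=\ell(B^{-1}(z))/L$. This function is smooth up to $x=0$, and
\begin{equation}\label{defh}
z=B(x/h^2),\qquad L=h^{-2}\ell(x/h^2).
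\end{equation}
Let $\xi=x/h^2$ and $p=xh_x/h$. Then
\[
h^2\xi_t=-\frac{2x}{h}h_t,\qquad h^2\xi_x=1-2p,\qquad xh^2\xi_{xx}=6p^2-4p-\frac{2x^2}{h}h_{xx}.
\]
Insert $v=V(\xi)$ in \eqref{veq} and multiply by $h^2/V'$:
\[
-\frac{2x}{h}h_t=\frac zm(E-3)(1-2p)^2+\frac{2z}{m}\left(6p^2-4p-\frac{2x^2}{h}h_{xx}\right)+1-2p-\rho.
\]
The terms without derivatives of $h$ cancel by \eqref{rhoE}. What remains is $\cN[h]=0$, where
\begin{equation}\label{heq}
\cN[h]:=h_t-\frac{2xz}{m}h_{xx}-b\,h_x,\qquad b:=1+\frac{2z}{m}(E-1-Ep).
\end{equation}
Here $z=B(\xi)$ and $E=E(\xi)$, so the coefficients depend only on $x$, $h$ and $h_x$.

\subsection{The approximate solution}
Where $z$ is small, \eqref{heq} is close to $h_t=h_x$, which is solved by every function of $y$. Near the tip $z$ is not small, but constants solve \eqref{heq} exactly and a function of $y$ is nearly constant on the scale of the tip. We therefore take $h=\Phi(y)$ as the formal solution on the whole manifold.

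Fix $\Phi$ and $\alpha$ as in \eqref{Phi}. The function $\Phi=A^{-1}y^{(\lambda+1)/2}$ qualifies, because $\Phi\Phi''$ is a constant multiple of $(\lambda-1)y^{\lambda-1}$. By convexity,
\begin{equation}\label{convex}
0<\Phi/y\le\Phi'\le C.
\end{equation}
From now on, the constants in $O(\cdot)$ and $\lesssim$ depend only on $N$, $\Phi$ and $\alpha$.

\section{Upper and lower barriers}\label{barriers}

Put $\Psi(y)=y^\alpha\Phi(y)$ and
\[
h^\pm=\Phi(y)\pm\left(1-x^{1/4}\right)\Psi(y).
\]

\begin{prop}\label{barrier}
There is $\delta\in(0,1)$, independent of $T$, such that $\cN[h^+]>0>\cN[h^-]$ for $0<x,y<\delta$. For fixed $x\in[0,\delta)$, both $h^+$ and $h^-$ are positive and strictly increasing in $y\in(0,\delta)$.
\end{prop}

\begin{proof}
Take $\delta\le y_0$ with $\delta^\alpha\le\frac12$. Then $\frac12\Phi\le h^\pm\le2\Phi$. The $y$-derivative of $h^\pm$ at fixed $x$ is at least $\left(1-(1+\alpha)y^\alpha\right)\Phi/y>0$, by \eqref{convex}. This proves the second assertion.

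Let $h$ be one of $h^\pm$. Evaluate the coefficients of \eqref{heq} on $h$ to obtain a linear operator $\cL=\p_t-\frac{2xz}{m}\p_x^2-b\,\p_x$ with $\cN[h]=\cL h$. Below, $o(\cdot)$ refers to $\delta\to0$. Since $B\le1$ and $\xi B\le C$,
\begin{equation}\label{zbound}
xz\lesssim\Phi^2,\qquad z\le z^{3/4}\lesssim x^{-3/4}\Phi^{3/2}=o\left(x^{-3/4}\Psi\right),
\end{equation}
where the last step uses $\Phi\lesssim y$ and $\alpha<\frac12$. By \eqref{Phi} and \eqref{convex}, both $F=\Phi$ and $F=\Psi$ satisfy
\begin{equation}\label{Fbound}
F'=O(1),\qquad\Phi F''=O(y^\alpha).
\end{equation}
In particular $|h_x|\lesssim1+x^{-3/4}\Psi$. Lemma \ref{ode}(b) then gives $|Ep|\lesssim xz|h_x|/h\lesssim\Phi+x^{1/4}=o(1)$. Hence $b=1+O(z)$. Also $b=\Gamma+\frac{2z}{m}(1-Ep)\ge c_0+\frac{3z}{2m}$ for small $\delta$, by Lemma \ref{ode}(c). It follows that
\[
\cL\left(1-x^{1/4}\right)=\frac14x^{-3/4}\left(b-\frac{3z}{2m}\right)\ge\frac{c_0}{4}x^{-3/4}.
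\]
For $F=\Phi$ and $F=\Psi$, \eqref{zbound} and \eqref{Fbound} give
\[
\cL F=(b-1)F'-\frac{2xz}{m}F''=O(z)+O(\Psi)=o\left(x^{-3/4}\Psi\right).
\]
By the product rule,
\[
\pm\cN[h^\pm]=\Psi\,\cL\left(1-x^{1/4}\right)\pm\cL\Phi+\left(1-x^{1/4}\right)\cL\Psi-\frac{xz}{m}x^{-3/4}\Psi'.
\]
The last term is $O(x^{-3/4}\Phi^2)=o(x^{-3/4}\Psi)$. So $\pm\cN[h^\pm]\ge\left(\frac{c_0}{4}-o(1)\right)x^{-3/4}\Psi>0$.
\end{proof}

\section{Existence and asymptotics of complete solutions}\label{existence}

Fix $\Lambda>1$ and $T\le\delta/2$. Let $\cG_N$ be the set of complete rotationally symmetric metrics on $\RR^N$ such that, with $y=T-x$,
\begin{equation}\label{G}
\sup\psi^2=2mT,\qquad0<K<\Lambda L,\qquad h^-<h<h^+.
\end{equation}

\begin{lemma}\label{compare}
Along the Ricci flow of any $g_0\in\cG_N$ we have $h^-\le h\le h^+$ for $0\le t<T_0$. In particular,
\begin{equation}\label{trap}
\left|h/\Phi(y)-1\right|\le y^\alpha.
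\end{equation}
\end{lemma}

\begin{proof}
Fix $t_1<T_0$ and $0<\epsilon<T-t_1$. For $t\le t_1$ the function $z_x=-2mK$ is bounded, so $z\to0$ uniformly as $y\to0$. Thus $h=\left(x/B^{-1}(z)\right)^{1/2}$ extends continuously by zero to $y=0$, as do $h^\pm$. Let $h^\pm_\epsilon$ be $h^\pm$ with $y$ replaced by $y\pm\epsilon$. This is a translation in time, so Proposition \ref{barrier} applies to $h^\pm_\epsilon$. Consider either
\begin{align*}
D&=h^+_\epsilon-h\quad\text{on }\{x\ge0,\ y\ge0,\ 0\le t\le t_1\},\quad\text{or}\\
D&=h-h^-_\epsilon\quad\text{on }\{x\ge0,\ y\ge\epsilon,\ 0\le t\le t_1\}.
\end{align*}
In each case $D$ is continuous on a compact set. It is positive at $t=0$, because $h^\pm$ increase with $y$. It is positive on the edge $y=0$, respectively $y=\epsilon$, because the subtracted term vanishes there.

Suppose $D$ first vanishes at $(x_*,t_*)$. If $x_*=0$, then $D(x,t_*)=-cx^{1/4}+O(x)$ with $c>0$, which contradicts $D(\cdot,t_*)\ge0$. So $x_*$ is an interior point, where $D=D_x=0$, $D_{xx}\ge0$ and $D_t\le0$. The coefficients of \eqref{heq} agree there for $h$ and the barrier, so Proposition \ref{barrier} gives
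\[
0<D_t-\frac{2xz}{m}D_{xx}\le0.
\]
This is absurd, so $D>0$. Now let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{open}
The set $\cG_N$ is open, and it is nonempty if $T$ is small.
\end{lemma}

\begin{proof}
A perturbation that is small and decays at infinity preserves completeness and the limit of $\psi$, and this limit is $\sup\psi$ when $K>0$. The other conditions in \eqref{G} are strict pointwise inequalities between continuous functions of $\psi$, $K$ and $L$. So $\cG_N$ is open in the strong $C^2$ topology.

Now take $h=\Phi(T-x)$ and $z=B(x/h^2)$ for $0\le x<T$. Since $z$ is a smooth function of $\psi^2$ that equals $1$ at $\psi=0$, the metric $z^{-1}d\psi^2+\psi^2\gs$ is smooth on the ball $\{\psi^2<2mT\}\cong\RR^N$. It is complete because $z\lesssim(T-x)^2/x$. By Lemma \ref{ode}(a), $\rho\ge\max\{z,\frac13\}$, and so
\[
0<\frac KL=\frac z\rho\left(1+\frac{2x\Phi'}{\Phi}\right)\le1+\frac{6xz\,\Phi'}{\Phi}\le1+O(\Phi(T)).
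\]
For small $T$ this metric lies in $\cG_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\Phi=A^{-1}y^{(\lambda+1)/2}$ and $1<\Lambda<(A_1^-/A)^2$. Let $T$ be small and $g_0\in\cG_N$. Put $a=\Phi(T-t)$ and $c_N=\sqrt{nN}\,\ell(0)$. Here $o(1)$ denotes a quantity that tends to zero with $T-t$, uniformly in $T$ and $g_0$.

\emph{Curvature bounds.} If $x\le a^{3/2}$, then $|\Phi(y)-a|\lesssim x=o(a)$, so \eqref{trap} gives
\begin{equation}\label{tip}
h=(1+o(1))\,a\qquad\text{for }x\le a^{3/2}.
\end{equation}
In this range $L=h^{-2}\ell(x/h^2)\le\ell(0)h^{-2}$, with equality at $O$. For $x\ge a^{3/2}$ we have $L\le1/(2mx)=o(a^{-2})$. Since $0<K\le\Lambda L$,
\begin{equation}\label{curv}
|\Rm(O,t)|=(1+o(1))\,c_Na^{-2},\qquad\sup_{\RR^N}|\Rm(\cdot,t)|\le(\Lambda+o(1))\,c_Na^{-2}.
\end{equation}
By (F1) and Lemma \ref{basic}, $T_0=T$. As $a^{-2}=A^2(T-t)^{-(\lambda+1)}$, the limit in (1) follows, and the bounds in (1) hold on all of $[0,T)$ once $T$ is small.

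Since $\ell(\xi)\gtrsim1/(1+\xi)$ and $h\lesssim y$, we have $R\ge L\gtrsim1/(x+h^2)\gtrsim1/(T-t)$ everywhere. The volume form evolves by $\p_t\,d\mu=-R\,d\mu$ at each fixed point of $\RR^N$, so the singularity is global.

\emph{The limit at the origin.} Let tildes refer to the metric $a^{-2}g(t)$. By \eqref{defh} and \eqref{tip},
\[
z\to B\left(\tilde\psi^2/2m\right),\qquad\tilde L\to\ell\left(\tilde\psi^2/2m\right)\qquad(t\nearrow T),
\]
uniformly for bounded $\tilde\psi$. Since $d\tilde s=d\tilde\psi/\sqrt z$, the functions $\tilde\psi(\tilde s)$ and $\tilde L(\tilde s)$ converge locally uniformly to those of the Bryant soliton, which we call $\psi_B$ and $L_B=\ell(\psi_B^2/2m)$. By \eqref{curv}, the curvature on the whole interval $[0,t]$ is at most a constant times $a(t)^{-2}$. So (F2) bounds all derivatives of the curvature of $a^{-2}g(t)$ for $t$ near $T$, and the convergence is smooth. As $\tilde\psi^2/2m=A^2r^2$, this proves (2).

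\emph{The maximum of the curvature.} Choose $S$ with $\Lambda\psi_B(S)^{-2}<\ell(0)$, and let $t$ be near $T$. For $\tilde s\ge S$, both $\tilde K$ and $\tilde L$ are at most $\Lambda\tilde\psi(S)^{-2}<\tilde L(O)$. Since $\ell'<0$, we have $L_B''(0)<0$ and $L_B'<0$ on $(0,S]$. Because $\tilde L'(0)=0$, convergence in $C^2$ gives $\tilde L'\le0$ on $[0,S]$. Then \eqref{KL} shows that $0<\tilde K\le\tilde L\le\tilde L(O)$ there. So $|\Rm|$ is largest at $O$, which completes (1).

\emph{The remaining asymptotics.} We have $x=(T-t)u^2$ and $y=(T-t)(1-u^2)$. By Lemma \ref{basic}, $u\nearrow1$ at spatial infinity, and by \eqref{defh} and \eqref{trap},
\[
2m\,u_\sigma^2=z\lesssim\frac{y^2}{x}=(T-t)\frac{(1-u^2)^2}{u^2}.
\]
This proves (3). The first formula in (4) is \eqref{trap} written in the variables $u$ and $r$. Its two consequences follow from $|\dot B|\le3B$ and $\xi B\to1$, respectively.
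\end{proof}

\section{Other blow-up rates}\label{other}

\begin{proof}[Proof of Theorem \ref{thm2}]
In Section \ref{existence} the formula for $\Phi$ served only to express the conclusions in terms of $A$ and $\lambda$. For any $\Phi$ satisfying \eqref{Phi}, and with $\Lambda=2$, the same argument gives a nonempty open set of flows with a global singularity at $T$, the estimate \eqref{curv}, the Bryant limit, and the maximum of $|\Rm|$ at $O$ for $t$ near $T$. This proves the first assertion.

Given a continuous function $f>0$ on $(0,1]$, choose a smooth nondecreasing $\phi$ on $(0,1]$ with $0<\phi\le\min\{1,f^{-1/2}\}$. Put $\Phi(y)=\int_0^y(y-w)\phi(w)\,dw$. Then $\Phi''=\phi$ and $\Phi\le y^2\phi$. So \eqref{Phi} holds, and $\Phi^{-2}\ge y^{-4}f$.
\end{proof}

For example, $\Phi(y)=e^{-1/y}$ on $(0,\frac12]$ gives $\sup|\Rm(\cdot,t)|\sim c_Ne^{2/(T-t)}$.

\end{document}
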